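\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ten}{\widehat{\bigotimes}^{k,s}_{\varepsilon_{k,s}}}
\newcommand{\PI}{\mathcal P_I}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Integral polynomials and $M$-ideals]{Extreme integral polynomials, absence of $M$-ideals and unique extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a real or complex Banach space and let $k\ge2$. We prove that the space of integral $k$-homogeneous polynomials on $Y$ has no nontrivial $L$-summand. Hence the symmetric injective tensor product $\ten Y$ has no nontrivial $M$-ideal of any kind, which answers a question of Dimant, Galicer and Garc\'{\i}a. The obstruction is uniform: it persists for all spaces within a Banach--Mazur distance of $\ten Y$ that depends only on $k$.

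For complex $Y$, we show that the extreme points of the unit ball of integral polynomials are exactly the $k$-th powers of the complex extreme points of $B_{Y^*}$. Finally, if $X$ is any $M$-ideal in $Y$, Asplund or not, then each integral $k$-homogeneous polynomial on $X$ has only one extension to $Y$ with the same integral norm. In fact, such extensions are unique and depend linearly on the polynomial if and only if the same is true of linear functionals.
\end{abstract}

\maketitle

\section*{Introduction}

The $M$-ideals of Alfsen and Effros \cite{AE} behave well under the injective tensor norm. If $X$ is an $M$-ideal in $Y$, then the full $k$-fold injective tensor product of $X$ is an $M$-ideal in that of $Y$ (see \cite[Prop.~VI.3.1]{HWW}). Dimant, Galicer and Garc\'{\i}a \cite{DGG} discovered that symmetric tensors are different. For $k\ge2$ they proved the following three results.
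\begin{enumerate}
\item[(a)] If $Y$ is \emph{real}, the extreme points of the unit ball of the space $\PI(^kY)$ of integral polynomials are the polynomials $\pm\phi^k$ with $\phi\in S_{Y^*}$ \cite[Th.~2.1]{DGG}.
\item[(b)] If $Y$ is \emph{real} and $X$ is a nontrivial $M$-ideal in $Y$, then $\ten X$ is not an $M$-ideal in $\ten Y$ \cite[Th.~2.5]{DGG}.
\item[(c)] If $X$ is an \emph{Asplund} space and an $M$-ideal in $Y$, then every $P\in\PI(^kX)$ has a unique norm preserving extension to $\PI(^kY)$ \cite[Th.~2.10]{DGG}.
\end{enumerate}
They asked whether (b) can fail for complex spaces \cite[Question~2.7]{DGG}. In this article we find the complex counterpart of (a), and we strengthen (b) and (c) while removing the hypotheses in italics.

Statement (a) completed work of Boyd and Ryan \cite{BR} and of Boyd and Lassalle \cite{BL2}. It does not carry over to complex scalars. Dineen \cite{Di} showed that $\phi^k$ can be extreme only if $\phi$ is a complex extreme point of $B_{Y^*}$. He also gave sufficient conditions, which lead to a full description for certain classes of spaces. We prove in Theorem~\ref{extreme} that his necessary condition is always sufficient. Symmetric projective tensor products admit no description of this kind, since Dantas, Mazzitelli and Rodr\'{\i}guez \cite{DMR} have found exposed points there which are not powers.

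Statement (b) concerns one particular subspace of $\ten Y$. The closest earlier result on arbitrary subspaces is due to Boyd and Lassalle \cite{BL1}. They proved that $\ten Y$ has trivial centralizer, and so no nontrivial $M$-summand, when $Y$ is real, and also when $Y$ is complex under a geometric condition on extreme points. We will see that for every Banach space $Y$ the dual $\PI(^kY)$ has no nontrivial $L$-summand, weak$^*$ closed or not. More precisely (Theorem~\ref{main} and Corollary~\ref{gap}), every projection $\Pi\ne0,I$ on $\PI(^kY)$ satisfies
\[
\sup_{\|P\|_I\le1}\big(\|\Pi P\|_I+\|P-\Pi P\|_I\big)\ge1+10^{-50k}.
\]
The point of the constant is that it depends neither on $Y$ nor on the scalar field. We have not tried to optimize it, and we do not know whether it must depend on $k$.

The proof of (c) adapts an argument of Aron, Boyd and Choi \cite{ABC} for nuclear polynomials, and the Asplund hypothesis serves to make integral polynomials nuclear. A Radon--Nikod\'ym hypothesis appears likewise in the results of Daptari, Paul and Rao \cite{DPR} on unique extensions in full injective tensor products. Theorem~\ref{unique} needs no such hypothesis, and it replaces the $M$-ideal assumption by Oja's weaker property $SU$ \cite{O}. It states that $\ten X$ has property $SU$ in $\ten Y$ if and only if $X$ has it in $Y$.

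Section 1 fixes the notation. Section 2 contains a lemma on decompositions of $\phi^k$ and the description of the extreme points. The same lemma is the starting point of Section 3, on $M$-ideals and $L$-summands. Section 4, on extensions, is independent of Sections 2 and 3. General references are \cite{F} for symmetric tensor products and \cite{HWW} for $M$-structure.

\section{Preliminaries}

Banach spaces are nonzero and, unless otherwise stated, may be real or complex. The integer $k\ge2$ is fixed. We write $B_Y$ and $S_Y$ for the closed unit ball and the unit sphere of $Y$, and $K$ for $B_{Y^*}$ with the weak$^*$ topology. A point $\phi\in B_{Y^*}$ is a \emph{complex extreme point} if $\eta=0$ is the only functional with $\|\phi+\zeta\eta\|\le1$ for all $\zeta\in\mathbb C$, $|\zeta|\le1$. The usual extreme points of a convex set $B$ form the set $\Ext(B)$.

The space $\ten Y$ is the closed linear span in $C(K)$ of the functions $\psi\mapsto\psi(y)^k$, $y\in Y$. Its dual is the space $\PI(^kY)$ of \emph{integral polynomials}, whose norm we denote by $\|\cdot\|_I$. By the Hahn--Banach and Riesz theorems, each $P\in\PI(^kY)$ can be written as
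\[
P(y)=\int_K\psi(y)^k\,d\mu(\psi)
\]
with a Radon measure $\mu$ such that $|\mu|(K)=\|P\|_I$. We call such a measure \emph{optimal}. We have $\|\phi^k\|_I=\|\phi\|^k$ and $|P(y)|\le\|P\|_I\|y\|^k$. For bounded nets, weak$^*$ convergence in $\PI(^kY)$ is pointwise convergence on $Y$.

If $X$ is a closed subspace of $Y$, then $\ten X$ is isometrically a subspace of $\ten Y$, and the adjoint of the inclusion is the restriction of polynomials. If $\mu$ represents $P\in\PI(^kY)$, then
\begin{equation}\label{restriction}
\|P|_X\|_I\le\int_K\|\psi|_X\|^k\,d|\mu|(\psi).
\end{equation}
The integrand is lower semicontinuous, hence Borel. Taking $X=Y$, we see that optimal measures are concentrated on $S_{Y^*}$.

The symmetric $k$-linear form of $P$ is denoted by $\check P$. The \emph{Aron--Berner extension} \cite{AB} of a polynomial $P$ on $X$ is given by
\[
\overline P(z)=\lim_{\alpha_1}\cdots\lim_{\alpha_k}\check P(x_{\alpha_1},\dots,x_{\alpha_k}),
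\]
where $(x_\alpha)$ is a net in $X$ that converges weak$^*$ to $z\in X^{**}$.

A projection $\Pi$ on a Banach space is an \emph{$L$-projection} if $\|u\|=\|\Pi u\|+\|u-\Pi u\|$ for all $u$. Its range is called an \emph{$L$-summand}. A closed subspace $J$ of $Z$ is an \emph{$M$-ideal} if $J^\perp$ is an $L$-summand in $Z^*$. The zero subspace and the whole space are the \emph{trivial} examples of both notions.

We shall use two standard facts about a finite positive Radon measure $m$ on a compact Hausdorff space $\Omega$. The first follows from inner regularity and the second from the Hahn--Banach theorem.
\begin{enumerate}
\item[(R1)] If a family of open sets covers a set of full measure, then every Borel set is, up to a null set, a countable disjoint union of Borel sets, each contained in a member of the family.
\item[(R2)] If $q$ is a continuous map of a compact Hausdorff space $D$ onto $\Omega$, then $m=q_*m'$ for some positive Radon measure $m'$ on $D$.
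\end{enumerate}

For a map $\xi:\Omega\to Y^*$ we denote by $\xi[\omega]$ its value at $\omega$. We denote by $\xi(y)$ the scalar function $\omega\mapsto\xi[\omega](y)$.

\section{Extreme integral polynomials on complex spaces}

Suppose that $\phi^k$ is split into two pieces with almost no loss of norm. The next lemma says that either the pieces are almost proportional to $\phi^k$, or there is a complex disc centred at $\phi$ which almost lies in the unit ball. As in \cite{DGG}, a weak$^*$ limit makes up for the possible lack of a vector norming $\phi$.

\begin{lemma}\label{disc}
Let $0\le\delta\le1$, $\phi\in S_{Y^*}$ and $y\in B_Y$. Suppose that $\phi^k=P_1+P_2$ with $\|P_1\|_I+\|P_2\|_I\le1+\delta$. Then there is $\eta\in Y^*$, with $\eta=0$ in the real case, such that
\[
\|\phi+\zeta\eta\|\le1+2\sqrt\delta\qquad\text{for all scalars }|\zeta|\le1
\]
and
\[
\big|P_1(y)-\|P_1\|_I\,\phi(y)^k\big|\le5k\big(\delta^{1/4}+|\eta(y)|^{1/2}\big).
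\]
\end{lemma}

\begin{proof}
Place optimal measures for $P_1$ and $P_2$ on two disjoint copies $\Omega_1,\Omega_2$ of $K$. Write the resulting measure on $\Omega=\Omega_1\cup\Omega_2$ as $\theta m$, with $m\ge0$ and $|\theta|=1$, and let $\xi:\Omega\to K$ be the natural map. Then $m(\Omega_1)=\|P_1\|_I$ and $1\le m(\Omega)\le1+\delta$. By polarization,
\[
\int\theta\,\xi(y_1)\cdots\xi(y_k)\,dm=\phi(y_1)\cdots\phi(y_k)\qquad(y_1,\dots,y_k\in Y).
\]
Choose $x_n\in B_Y$ with $\phi(x_n)\to1$, and let $e$ be a weak$^*$ cluster point of $(\xi(x_n))_n$ in $L^\infty(m)$. Thus $|e|\le1$. Substituting $x_n$ and passing to the limit in one variable at a time, we get
\begin{equation}\label{moments}
\int\theta e^{k-j}\xi(y_1)\cdots\xi(y_j)\,dm=\phi(y_1)\cdots\phi(y_j)\qquad(0\le j\le k).
\end{equation}

The function $\beta=\theta e^k$ satisfies $|\beta|\le1$ and $\int\beta\,dm=1$. Hence $\int|1-\beta|^2dm\le2\int(1-\Re\beta)\,dm\le2\delta$, and so
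\begin{equation}\label{beta}
\int|1-\beta|\,dm\le2\sqrt\delta.
\end{equation}
Define $\chi=\theta e^{k-1}\xi$, which takes values in $K$, and $f=\chi(y)-\phi(y)$, so that $|f|\le2$. For $z\in Y$ we have $\chi(y)\chi(z)=\beta\,\theta e^{k-2}\xi(y)\xi(z)$. Therefore \eqref{moments} with $j=1,2$ and \eqref{beta} give
\begin{equation}\label{orth}
\int\chi(z)\,dm=\phi(z),\qquad
\Big|\int f\,dm\Big|\le\delta,\qquad
\Big|\int f\chi(z)\,dm\Big|\le2\sqrt\delta\,\|z\|.
\end{equation}

In the real case, put $\eta=0$ and note that
\[
\int f^2\,dm=\int f\chi(y)\,dm-\phi(y)\int f\,dm\le3\sqrt\delta.
\]
In the complex case, define $\eta(z)=\frac14\int\bar f\chi(z)\,dm$. Given $|\zeta|\le1$, the function $g=1+\frac14(\zeta\bar f+\bar\zeta f)$ is nonnegative and $\int g\,dm\le1+\frac32\delta$. Moreover,
\[
\int g\chi(z)\,dm=\phi(z)+\zeta\eta(z)+\frac{\bar\zeta}4\int f\chi(z)\,dm.
\]
By \eqref{orth}, $\|\phi+\zeta\eta\|\le1+\frac32\delta+\frac12\sqrt\delta\le1+2\sqrt\delta$. We also have $\int|f|^2dm=4\eta(y)-\phi(y)\int\bar f\,dm$. Thus, in both cases,
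\[
\int|f|^2\,dm\le4|\eta(y)|+3\sqrt\delta.
\]

Finally, $\chi(y)^k=\beta^{k-1}\theta\xi(y)^k$, whence $|\theta\xi(y)^k-\phi(y)^k|\le k|1-\beta|+k|f|$. Integrating over $\Omega_1$ and using the Cauchy--Schwarz inequality, we obtain
\[
\big|P_1(y)-\|P_1\|_I\,\phi(y)^k\big|\le2k\sqrt\delta+k\big(8|\eta(y)|+6\sqrt\delta\big)^{1/2},
\]
which implies the stated bound.
\end{proof}

The inclusion ``$\subseteq$'' in the following theorem is Dineen's \cite[Prop.~4.1]{Di}. We include its short proof.

\begin{theorem}\label{extreme}
For every complex Banach space $Y$ and every $k\ge2$,
\[
\Ext\big(B_{\PI(^kY)}\big)=\{\phi^k:\ \phi\text{ is a complex extreme point of }B_{Y^*}\}.
\]
\end{theorem}

\begin{proof}
Let $\phi$ be a complex extreme point, so that $\|\phi\|=1$. Suppose that $\phi^k=\frac12(Q_1+Q_2)$ with $Q_1,Q_2\in B_{\PI(^kY)}$. Then $\|Q_1\|_I=\|Q_2\|_I=1$. For $y\in B_Y$, apply Lemma~\ref{disc} with $\delta=0$ and $P_i=Q_i/2$. The functional $\eta$ has to be zero, so $Q_1(y)=\phi(y)^k$. Hence $\phi^k$ is extreme.

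Conversely, $B_{\PI(^kY)}$ is the weak$^*$ closed convex hull of the weak$^*$ compact set $\{\phi^k:\phi\in K\}$. By Milman's theorem, each extreme point is of the form $\phi^k$ with $\phi\in K$. Suppose that $\phi+\zeta\eta\in K$ for all $|\zeta|\le1$. Since $\phi^k$ is the average of $(\phi+\zeta\eta)^k$ over the $(k+1)$-th roots of unity, it equals each of these terms. For $y\in Y$, the polynomial $\zeta\mapsto(\phi(y)+\zeta\eta(y))^k-\phi(y)^k$ then has $k+1$ zeros. Its leading coefficient $\eta(y)^k$ must vanish, so $\eta=0$.
\end{proof}

\begin{remark}
In particular, whether $\phi^k$ is extreme does not depend on $k\ge2$. Arenson \cite{Ar} proved that the complex extreme points of $K$ form the Choquet boundary of the uniform algebra generated by the continuous affine functions on $K$. That theorem uses polynomials of all degrees. Theorem~\ref{extreme} shows that the homogeneous polynomials of any single degree $k\ge2$ already detect these points.
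\end{remark}

\section{$M$-ideals in symmetric injective tensor products}

For real $Y$, one can exclude $M$-ideals in $\ten Y$ by combining \cite[Th.~2.1]{DGG} with the connectedness of $S_{Y^*}$ when $\dim Y\ge2$. This does not extend to complex spaces, where the complex extreme points need not form a norm connected set. Nor does it deal with general $L$-summands, because $\PI(^kY)$ need not be the norm closed span of its extreme points. The following theorem covers both situations.

\begin{theorem}\label{main}
Let $Y$ be a real or complex Banach space, $k\ge2$ and $0\le\delta\le1$. Let $T$ be a linear operator on $\PI(^kY)$ such that
\begin{equation}\label{hyp}
\|TP\|_I+\|P-TP\|_I\le(1+\delta)\|P\|_I\qquad\text{for all }P\in\PI(^kY).
\end{equation}
Then
\[
\|T\|+\|I-T\|\le1+10^{5k}\delta^{1/10}.
\]
If $\delta=0$, then $T$ is a multiple of the identity.
\end{theorem}

The theorem is obvious if $\dim Y=1$. It is also obvious if $\delta>k^{-10}$, because $\|T\|$ and $\|I-T\|$ are at most $2$. In the lemmas below we therefore fix $T$ satisfying \eqref{hyp} and assume that $\dim Y\ge2$ and $0<\delta\le k^{-10}$.

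Since $T$ need not be weak$^*$ continuous, it is not enough to study the polynomials $T\phi^k$. We let $\phi$ vary over a measure space. A \emph{field} is a weak$^*$ continuous map $\xi:\Omega\to Y^*$, where $\Omega$ is a compact Hausdorff space equipped with a finite positive Radon measure $m\ne0$. Put $\|\xi\|=\sup_\omega\|\xi[\omega]\|$. For $g\in L^1(m)$, the polynomial
\[
\int g\,\xi^k\,dm:\ y\longmapsto\int g\,\xi(y)^k\,dm
\]
has integral norm at most $\|g\|_1\|\xi\|^k$. So for each $y\in Y$ there is a unique $t(\xi,y)\in L^\infty(m)$ such that
\begin{equation}\label{deft}
\int g\,t(\xi,y)\,dm=\Big(T\int g\,\xi^k\,dm\Big)(y)\qquad(g\in L^1(m)).
\end{equation}
Clearly $\|t(\xi,y)\|_\infty\le2\|\xi\|^k\|y\|^k$. If $\xi$ is constantly equal to $\phi$, then $t(\xi,y)=(T\phi^k)(y)$.

\begin{lemma}\label{calculus}
Let $y\in Y$.
\begin{enumerate}
\item[(i)] If $\xi_1,\dots,\xi_n$ are fields on $(\Omega,m)$, there is a $k$-homogeneous polynomial $p$ in $n$ variables, with coefficients in $L^\infty(m)$, such that
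\[
t(c_1\xi_1+\dots+c_n\xi_n,y)=p(c_1,\dots,c_n)\qquad\text{for all }c_1,\dots,c_n\in C(\Omega).
\]
\item[(ii)] If $\xi$ is a field on $(\Omega,m)$ and $q:(\Omega',m')\to(\Omega,m)$ is a continuous map with $q_*m'\le m$, then $t(\xi\circ q,y)=t(\xi,y)\circ q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the polarization formula, each product $\xi_1^{j_1}\cdots\xi_n^{j_n}$ of degree $k$ is a linear combination of $k$-th powers of fields. Hence
\[
g\longmapsto\Big(T\int g\,\xi_1^{j_1}\cdots\xi_n^{j_n}\,dm\Big)(y)
\]
is a bounded functional on $L^1(m)$, that is, an element of $L^\infty(m)$. Now expand $(\sum c_i\xi_i)^k$ in \eqref{deft}.

(ii) Given $g'\in L^1(m')$, write $q_*(g'm')=gm$ with $g\in L^1(m)$. Then $\int g'(\xi\circ q)^k\,dm'=\int g\,\xi^k\,dm$. Consequently
\[
\int g'\,t(\xi\circ q,y)\,dm'=\int g\,t(\xi,y)\,dm=\int g'\,(t(\xi,y)\circ q)\,dm'.\qedhere
\]
\end{proof}

The main step is to show that $t(\xi,\cdot)$ is almost proportional to $\xi^k$. We maximize the defect of proportionality, perturbed by a quadratic term which increases along the discs given by Lemma~\ref{disc}. Perturbations of this kind are familiar from plurisubharmonic variational principles (compare \cite{GLM}).

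\begin{lemma}\label{minor}
For every field $\xi$ with $\|\xi\|\le1$ and all $y,z\in B_Y$,
\[
\big\|t(\xi,y)\,\xi(z)^k-t(\xi,z)\,\xi(y)^k\big\|_\infty\le\varepsilon:=43k\delta^{1/10}.
\]
\end{lemma}

\begin{proof}
Fix $y$ and $z$, and put $\kappa=k\delta^{1/10}$. Note that $2k\sqrt\delta\le\kappa\le1$. For a field $\xi$, define
\[
h(\xi)=t(\xi,y)\xi(z)^k-t(\xi,z)\xi(y)^k,\qquad
u(\xi)=|h(\xi)|+\kappa\big(|\xi(y)|^2+|\xi(z)|^2\big).
\]
Let $u^*$ be the supremum of $\|u(\xi)\|_\infty$ over all fields with $\|\xi\|\le1$, on all spaces $(\Omega,m)$. Then $u^*\le6$. Set $r=1+2\sqrt\delta$. Since $4k\sqrt\delta\le1$, we have $r^{2k}\le1+8k\sqrt\delta$. By homogeneity,
\begin{equation}\label{upper}
\|u(\xi)\|_\infty\le r^{2k}u^*\le u^*+48k\sqrt\delta\qquad\text{whenever }\|\xi\|\le r.
\end{equation}
It suffices to prove that $u^*\le43\kappa$. Assume the contrary.

Choose a field $\xi$ with $\|\xi\|\le1$ such that
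\begin{equation}\label{almostmax}
u(\xi)>u^*-2k\sqrt\delta>42\kappa
\end{equation}
on a set of positive measure. By Lusin's theorem and Lemma~\ref{calculus}(ii), we may replace $\Omega$ by a compact subset of positive measure and assume the following: $m$ has full support, the functions $\|\xi[\cdot]\|$, $t(\xi,y)$ and $t(\xi,z)$ are continuous, and \eqref{almostmax} holds everywhere. In particular $\xi$ does not vanish. By Lemma~\ref{calculus}(i), dividing $\xi$ by $\|\xi[\cdot]\|$ does not decrease $u(\xi)$. So we may also assume that $\|\xi[\omega]\|=1$ for every $\omega$. By \eqref{almostmax}, $|h(\xi)|>40\kappa$ everywhere.

Fix $\omega\in\Omega$ and put $\phi=\xi[\omega]$. As $U$ runs through the open neighbourhoods of $\omega$, the polynomials
\[
Q_U=\frac1{m(U)}\int_U\xi^k\,dm\in B_{\PI(^kY)}
\]
converge weak$^*$ to $\phi^k$. Let $P_1$ be a weak$^*$ cluster point of $(TQ_U)$. By \eqref{hyp} and the weak$^*$ lower semicontinuity of the norm, $\|P_1\|_I+\|\phi^k-P_1\|_I\le1+\delta$. By \eqref{deft} and continuity, $P_1(y)=t(\xi,y)(\omega)$ and $P_1(z)=t(\xi,z)(\omega)$. Writing $a=\|P_1\|_I$, we get
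\[
40\kappa<|h(\xi)(\omega)|\le|P_1(y)-a\phi(y)^k|+|P_1(z)-a\phi(z)^k|.
\]
One of the last two terms exceeds $20k\delta^{1/10}$. Applying Lemma~\ref{disc} to it, we find $\eta\in Y^*$ such that
\begin{equation}\label{eta}
\|\xi[\omega]+\zeta\eta\|\le r\ \text{ for all }|\zeta|\le1,
\qquad|\eta(y)|^2+|\eta(z)|^2\ge81\delta^{2/5}.
\end{equation}
In the real case $\eta=0$, and this is already a contradiction.

In the complex case, let $D$ be the set of all pairs $(\omega,\eta)\in\Omega\times rK$ satisfying \eqref{eta}. It is compact, and we have just shown that the first coordinate projection $q$ maps it onto $\Omega$. By (R2) there is a measure $m'$ on $D$ with $q_*m'=m$. Consider the fields
\[
\xi_\zeta[\omega,\eta]=\xi[\omega]+\zeta\eta\qquad(|\zeta|\le1)
\]
on $(D,m')$. They satisfy $\|\xi_\zeta\|\le r$. By Lemma~\ref{calculus}, $\zeta\mapsto h(\xi_\zeta)$ is a polynomial of degree at most $2k$ with coefficients in $L^\infty(m')$, and its value at $0$ is $h(\xi)\circ q$. This value is therefore the average of $h(\xi_\zeta)$ over the $(2k+1)$-th roots of unity. The corresponding average of $|\xi_\zeta(y)|^2$ is $|\xi(y)\circ q|^2+|\eta(y)|^2$, and similarly for $z$. Hence, $m'$-almost everywhere,
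\[
\frac1{2k+1}\sum_{\zeta^{2k+1}=1}u(\xi_\zeta)\ \ge\ u(\xi)\circ q+81\kappa\delta^{2/5}\ >\ u^*+79k\sqrt\delta.
\]
This contradicts \eqref{upper}.
\end{proof}

A count of degrees now shows that the factor of proportionality is almost constant. By Auerbach's lemma and the Hahn--Banach theorem, we can fix $x_1,x_2\in S_Y$ and $\phi_1,\phi_2\in S_{Y^*}$ with $\phi_i(x_i)=1$ and $\phi_1(x_2)=\phi_2(x_1)=0$. Put
\[
b=(T\phi_1^k)(x_1).
\]

\begin{lemma}\label{scalar}
For every field $\xi$ with $\|\xi\|\le1$ and every $y\in B_Y$,
\[
\|t(\xi,y)-b\,\xi(y)^k\|_\infty\le\varepsilon':=2\cdot3000^k\varepsilon.
\]
\end{lemma}

\begin{proof}
For a polynomial $p$ in $c=(c_0,c_1,c_2)$ with coefficients in $L^\infty(m)$, let $|p|_1$ be the sum of the norms of its coefficients. This norm is submultiplicative. If $p$ is $n$-homogeneous, the polarization inequality $\|\check p\|\le\frac{n^n}{n!}\|p\|$ on $\ell_1^3$ gives
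\begin{equation}\label{coeff}
|p|_1\le(3e)^n\sup\{\|p(c)\|_\infty:\ |c_0|+|c_1|+|c_2|\le1\}.
\end{equation}

The field $\xi'=\xi-\xi(x_1)\phi_1-\xi(x_2)\phi_2$ vanishes at $x_1$ and $x_2$, and $\|\xi'\|\le3$. Put $\xi_c=c_0\xi'+c_1\phi_1+c_2\phi_2$. For $y\in B_Y$, consider the polynomials
\[
p_y(c)=t(\xi_c,y),\qquad\ell_y(c)=\xi_c(y),
\]
the first of which is given by Lemma~\ref{calculus}(i). Note that $\ell_{x_i}=c_i$ and $|\ell_y|_1\le5$. If $|c_0|+|c_1|+|c_2|\le1$, then $\|\xi_c\|\le3$. So Lemma~\ref{minor} and \eqref{coeff} yield
\begin{equation}\label{polyminor}
|p_y\ell_z^k-p_z\ell_y^k|_1\le\varepsilon_1:=(9e)^{2k}\varepsilon\qquad(y,z\in B_Y).
\end{equation}

In particular, $|p_{x_1}c_2^k-p_{x_2}c_1^k|_1\le\varepsilon_1$. The coefficient of $c_1^k$ in $p_{x_1}$ is $p_{x_1}(0,1,0)=b$. All other monomials of $p_{x_1}$ have degree less than $k$ in $c_1$, so after multiplication by $c_2^k$ they do not occur in $p_{x_2}c_1^k$. Therefore $|p_{x_1}-bc_1^k|_1\le\varepsilon_1$. Taking $z=x_1$ in \eqref{polyminor}, we obtain
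\begin{align*}
|p_y-b\ell_y^k|_1&=|p_yc_1^k-bc_1^k\ell_y^k|_1\\
&\le|p_yc_1^k-p_{x_1}\ell_y^k|_1+|p_{x_1}-bc_1^k|_1\,|\ell_y|_1^k
\le(1+5^k)\varepsilon_1\le\varepsilon',
\end{align*}
since $5(9e)^2<3000$. To finish, substitute $c=(1,\xi(x_1),\xi(x_2))$. These are continuous functions of modulus at most $1$, and for this choice $\xi_c=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $0<\delta\le k^{-10}$. Let $P\ne0$ be an integral polynomial with optimal measure $\mu$, and put $m=|\mu|$. For a Borel set $A\subseteq K$, write $Q_A=\int_A\psi^k\,dm(\psi)$, so that $\|Q_A\|_I\le m(A)$. Lemma~\ref{scalar}, applied to the identity map of $K$, gives
\begin{equation}\label{TQ}
|(TQ_A)(y)-bQ_A(y)|\le\varepsilon'm(A)\qquad(y\in B_Y).
\end{equation}

Let $0<\gamma<1$. The open sets $W_y=\{\psi\in K:\Re(\psi(y)^k)>1-\gamma\}$, $y\in B_Y$, cover $S_{Y^*}$, on which $m$ is concentrated. If $A\subseteq W_y$, then $|Q_A(y)|\ge(1-\gamma)m(A)$. By \eqref{TQ},
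\[
\|Q_A-TQ_A\|_I\ge|(Q_A-TQ_A)(y)|\ge\big((1-\gamma)|1-b|-\varepsilon'\big)m(A).
\]
It then follows from \eqref{hyp} that
\[
\|TQ_A\|_I\le\big(1+\delta+\varepsilon'-(1-\gamma)|1-b|\big)m(A).
\]
The map $A\mapsto Q_A$ is countably additive in norm, so by (R1) this inequality holds for every Borel set $A$. Approximating $d\mu/dm$ by simple functions and letting $\gamma\to0$, we get $\|TP\|_I\le(1+\delta+\varepsilon'-|1-b|)\|P\|_I$. Exchanging the roles of $T$ and $I-T$ gives a second bound, and so
\[
\|T\|\le1+\delta+\varepsilon'-|1-b|,\qquad\|I-T\|\le1+\delta+\varepsilon'-|b|.
\]
Since $|b|+|1-b|\ge1$, we conclude that
\[
\|T\|+\|I-T\|\le1+2\delta+2\varepsilon'\le1+174k\,3000^k\delta^{1/10}\le1+10^{5k}\delta^{1/10}.
\]

If \eqref{hyp} holds with $\delta=0$, it holds for every $\delta>0$. As $b$ does not depend on $\delta$, \eqref{TQ} gives $TQ_A=bQ_A$ for all $A$. Hence $T=bI$ with $|b|+|1-b|=1$.
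\end{proof}

\begin{corollary}\label{gap}
Let $Y$ be a real or complex Banach space and $k\ge2$.
\begin{enumerate}
\item[(i)] Every projection $\Pi\ne0,I$ on $\PI(^kY)$ satisfies
\[
\sup_{\|P\|_I\le1}\big(\|\Pi P\|_I+\|P-\Pi P\|_I\big)\ge1+10^{-50k}.
\]
In particular, $\PI(^kY)$ has no nontrivial $L$-summand.
\item[(ii)] A Banach space whose Banach--Mazur distance to $\ten Y$ is less than $1+10^{-50k}$ has no nontrivial $M$-ideal. In particular, $\ten Y$ has none.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), note that $\|\Pi\|+\|I-\Pi\|\ge2$ and apply Theorem~\ref{main}. For (ii), let $Z$ have a nontrivial $M$-ideal, so that $Z^*$ has an $L$-projection $L\ne0,I$. If $U:Z^*\to\PI(^kY)$ is an isomorphism and $\Pi=ULU^{-1}$, then
\[
\|\Pi P\|_I+\|P-\Pi P\|_I\le\|U\|\,\|U^{-1}\|\,\|P\|_I.
\]
By (i), $\|U\|\,\|U^{-1}\|\ge1+10^{-50k}$.
\end{proof}

If $X$ is a nonzero proper closed subspace of $Y$, then $\ten X$ is nonzero and is annihilated by $\phi^k$ for every $\phi\in X^\perp$. Thus Question~2.7 of \cite{DGG} has a negative answer, even without any assumption on $X$.

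\begin{corollary}
Let $X$ be a nonzero proper closed subspace of a real or complex Banach space $Y$, and let $k\ge2$. Then $\ten X$ is not an $M$-ideal in $\ten Y$.
\end{corollary}

\begin{remark}
The centralizer of a dual space $E^*$ is the closed linear span of the adjoints of the $L$-projections of $E$, and the centralizer of a space embeds in that of its bidual \cite[Section~I.3]{HWW}. So both $\ten Y$ and its bidual have trivial centralizer. In particular, the geometric condition in the complex theorem of Boyd and Lassalle \cite{BL1} is not needed.

Corollary~\ref{gap}(ii) does not extend to the bidual. For $k=2$ and $Y$ the real space $\ell_2$, the tensor product is the space of compact self-adjoint operators, and this is a nontrivial $M$-ideal in its bidual \cite[Section~III.1]{HWW}.
\end{remark}

\begin{question}
Can the constant $10^{-50k}$ in Corollary~\ref{gap} be replaced by a positive constant independent of $k$?
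\end{question}

\section{Unique norm preserving extensions}

A closed subspace $X$ of $Y$ has \emph{property $U$} \cite{Ph1} if each $\phi\in X^*$ has a unique norm preserving extension $s(\phi)\in Y^*$. It has \emph{property $SU$} if, in addition, $s$ is linear (see \cite{O,DPR} for equivalent definitions). Every $M$-ideal has property $SU$ \cite[Prop.~I.1.12]{HWW}. When $s$ is linear, each $y\in Y$ defines an element $s^*y\in X^{**}$ by $(s^*y)(\phi)=s(\phi)(y)$. The \emph{canonical extension} of a polynomial $P$ on $X$ is then
\[
\overline s(P)(y)=\overline P(s^*y).
\]

We shall work with representing measures instead of nuclear series. The difficulty is that $s$ need not be weak$^*$ continuous, so we must prove that it commutes with the relevant integrals. For this we cut the measure into pieces carried by small convex sets, as in the proof of Choquet's barycentric formula for affine functions of the first Baire class (see \cite{Ph2}).

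\begin{lemma}\label{bary}
Suppose that $X$ has property $SU$ in $Y$. Let $m$ be a finite positive Radon measure on $K$, concentrated on $\Sigma=\{\psi\in K:\|\psi|_X\|=1\}$. Then for every $g\in L^1(m)$, the functional $\phi_g\in Y^*$ given by $\phi_g(y)=\int g(\psi)\psi(y)\,dm(\psi)$ satisfies $\phi_g=s(\phi_g|_X)$.
\end{lemma}

\begin{proof}
Fix $y\in Y$ and define a bounded linear functional $F$ on $Y^*$ by
\[
F(\psi)=\psi(y)-s(\psi|_X)(y).
\]
Let $\psi_0\in\Sigma$, and let $\psi_\alpha\to\psi_0$ in $K$. Every weak$^*$ cluster point of $(s(\psi_\alpha|_X))_\alpha$ lies in $K$ and agrees with $\psi_0$ on $X$. By property $U$, it equals $\psi_0$. Hence $F(\psi_\alpha)\to0$.

Given $\gamma>0$, each point of $\Sigma$ therefore has a closed convex neighbourhood $W$ in $K$ on which $|F|\le\gamma$. Write $\phi_A$ for $\phi_g$ when $g$ is the indicator function of $A$. If $A\subseteq W$ is a Borel set, then $\phi_A\in m(A)W$, and so $|F(\phi_A)|\le\gamma m(A)$. The map $A\mapsto\phi_A$ is countably additive in norm, so by (R1) this inequality holds for all Borel sets. Since $\gamma$ is arbitrary, $F(\phi_A)=0$ for all $A$. By the density of simple functions, $F(\phi_g)=0$ for all $g\in L^1(m)$.
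\end{proof}

\begin{theorem}\label{unique}
Let $X$ be a closed subspace of a real or complex Banach space $Y$, and let $k\ge2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has property $SU$ in $Y$.
\item[(ii)] Every $P\in\PI(^kX)$ has a unique norm preserving extension to $\PI(^kY)$, and this extension depends linearly on $P$. That is, $\ten X$ has property $SU$ in $\ten Y$.
\end{enumerate}
In this case the extension is $\overline s(P)$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $Q\in\PI(^kY)$ be a norm preserving extension of $P$; at least one exists by the Hahn--Banach theorem. Let $\mu$ be an optimal measure for $Q$ and put $m=|\mu|$. By \eqref{restriction},
\[
\|P\|_I\le\int_K\|\psi|_X\|^k\,dm(\psi)\le m(K)=\|P\|_I,
\]
so $m$ is concentrated on $\Sigma$. Fix $y\in Y$ and a net $(x_\alpha)$ in $X$ that converges weak$^*$ to $s^*y$. By Lemma~\ref{bary}, for every $g\in L^1(m)$,
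\[
\int g(\psi)\psi(x_\alpha)\,dm=\phi_g(x_\alpha)\longrightarrow s(\phi_g|_X)(y)=\phi_g(y)=\int g(\psi)\psi(y)\,dm.
\]
Applying this $k$ times in succession, we get
\[
\overline s(P)(y)=\lim_{\alpha_1}\cdots\lim_{\alpha_k}\int_K\psi(x_{\alpha_1})\cdots\psi(x_{\alpha_k})\,d\mu(\psi)=\int_K\psi(y)^k\,d\mu(\psi)=Q(y).
\]
Thus $Q=\overline s(P)$, which depends linearly on $P$.

(ii)$\Rightarrow$(i). Denote the extension operator by $E$. If $\psi$ is a norm preserving extension of $\phi\in X^*$, then $\psi^k$ is a norm preserving extension of $\phi^k$. Hence $\psi^k=E(\phi^k)$, and
\begin{equation}\label{recover}
\psi(y)\phi(x)^{k-1}=\big(E(\phi^k)\big)^{\vee}(y,x,\dots,x)\qquad(x\in X,\ y\in Y).
\end{equation}
This determines $\psi$. So $X$ has property $U$, and $s$ is homogeneous.

It remains to check additivity on linearly independent $\phi_1,\phi_2\in X^*$. Choose $x\in X$ with $\phi_1(x)=\phi_2(x)=1$, fix $y\in Y$, and put
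\[
\rho(c_1,c_2)=s(c_1\phi_1+c_2\phi_2)(y),\qquad\ell(c_1,c_2)=c_1+c_2.
\]
By \eqref{recover} and the linearity of $E$, both $p=\rho\,\ell^{k-1}$ and $\rho^k$ are $k$-homogeneous polynomials in $(c_1,c_2)$. Since $p^k=\rho^k\ell^{k(k-1)}$ and $\ell$ is irreducible, $\ell^{k-1}$ divides $p$. So $\rho$ agrees with a linear form wherever $\ell\ne0$. In particular $\rho(1,1)=\rho(1,0)+\rho(0,1)$.
\end{proof}

\begin{corollary}
If $X$ is an $M$-ideal in $Y$ and $P\in\PI(^kX)$, then $\overline s(P)$ is the only extension of $P$ in $\PI(^kY)$ with integral norm $\|P\|_I$.
\end{corollary}

This applies, for instance, to every closed two-sided ideal in a $C^*$-algebra. We close by showing that property $U$ alone does not give uniqueness for polynomials, even in finite dimensions.

\begin{example}
Let $Y$ be the real space $\ell_4^3$ and let $X=\{x\in Y:x_1+x_2+x_3=0\}$. Since $Y^*$ is strictly convex, $X$ has property $U$. On $X$ we have $\sum x_i^4=\frac12(\sum x_i^2)^2$, so $X$ is a Euclidean plane. The polynomial $P(x)=\|x\|^2$ on $X$ satisfies $\|P\|_I\ge2$, as one sees by adding its values on an orthonormal basis. Consider
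\[
Q(y)=2^{-3/2}(y_1-y_2)^2+18^{-3/2}(y_1+y_2-8y_3)^2.
\]
This is the sum of the squares of the norming functionals of $2^{-1/4}(1,-1,0)$ and $18^{-1/4}(1,1,-2)$, which form an orthonormal basis of $X$. Hence $Q$ extends $P$, and $\|Q\|_I=\|P\|_I=2$. Permutations of the coordinates are isometries of $Y$ which preserve $X$ and $P$. Since $Q(1,0,0)\ne Q(0,0,1)$, they produce different norm preserving extensions of $P$.
\end{example}

\end{document}
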